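\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CL}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

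\title{\sffamily\bfseries Bad parts of class groups without the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For odd primes $p$, Koymans and Liu determined the bad part of the $p$-class group of $100\%$ of the abelian $p$-extensions of $\Q$. We give a short proof of their theorem that needs neither arithmetic duality nor the large sieve, and we evaluate the constant in their formula.
\end{abstract}

\section{Introduction}
Genus theory reads off a piece of the class group from ramification alone. If $K/\Q$ is cyclic of odd prime degree $p$ and $t$ primes ramify in $K$, then the Galois coinvariants of $\CL(K)[p^\infty]$ form an $\FF_p$-vector space of dimension $t-1$. Following Gerth \cite{Gerth}, one expects Cohen--Lenstra behaviour only after this ``bad part'' has been set aside. Liu \cite{Liu} identified the bad part for an arbitrary abelian Galois group. Koymans and Liu \cite{KL} then computed it for almost all fields when that group is a $p$-group. The purpose of this paper is to give a simpler proof of their result.

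Let $A$ be a finite abelian $p$-group. An \emph{$A$-extension} is a Galois extension $K/\Q$ together with an isomorphism $\Gal(K/\Q)\cong A$. Through this isomorphism, the inertia group $I_q$ and the decomposition group $D_q$ of a prime $q$ become subgroups of $A$. For a nontrivial primitive idempotent $e$ of $\Q_p[A]$, the ring $\calO:=e\Z_p[A]$ is a discrete valuation ring, with maximal ideal $\mm$ say. Put
\begin{equation}\label{eIe}
e\CL(K):=\CL(K)[p^\infty]\otimes_{\Z_p[A]}\calO,\qquad
I_e:=\bigcap_{0\neq a\in A}\Big(1-a,\ \sum_{i=1}^{\ord(a)}a^i\Big)\calO.
\end{equation}
For $I=\mm^j$ with $j \geq 1$, the \emph{$I$-rank} $\rk_I$ of a finite $\calO$-module is the number of its cyclic summands of length at least $j$.

\begin{theorem}\label{tMain}
Suppose that $p$ is odd, and put $d:=\dim_{\FF_p}A/pA$. Let $I$ be an ideal with $I_e\subseteq I\subseteq\mm$. Denote by $\mathcal{R}(K,I)$ the set of primes $q$ such that $D_q$ acts trivially on $\calO/I$ and $|I_q|$ annihilates $\calO/I$. Then $100\%$ of the $A$-extensions $K/\Q$, ordered by the product of their ramified primes, satisfy
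\[
\rk_I e\CL(K)=\#\mathcal{R}(K,I)-
\begin{cases}
d&\text{if } I=\mm,\\
1&\text{if } I\neq\mm.
\end{cases}
\]
\end{theorem}

This is \cite[Theorem 1.1]{KL} with the constant evaluated. In \cite{KL} the constant is expressed through certain subgroups of $H^2(A,\calO/\mm^j)$, and it is computed when $I=\mm$ and when $A$ is cyclic or elementary abelian. Letting $I$ vary, we obtain the structure of the bad part.

\begin{corollary}\label{cStructure}
Let $J_q$ be the ideal of $\calO$ generated by $|I_q|$ and the elements $1-a$ with $a\in D_q$. Then $100\%$ of the $A$-extensions satisfy
\[
\frac{e\CL(K)}{I_e\cdot e\CL(K)}\oplus\calO/I_e\oplus(\calO/\mm)^{d-1}\cong\bigoplus_{q\textup{ ramified}}\calO/J_q .
\]
\end{corollary}

\subsection{Related results}
Earlier formulas valid for $100\%$ of a family were found by Fouvry--Koymans--Pagano \cite{FKP} for class groups and by Morgan--Paterson \cite{MP} for elliptic curves. The proof in \cite{KL} belongs to this line of work. It compares the class group with a Selmer group and applies Poitou--Tate duality and the Greenberg--Wiles formula. It then shows that the dual Selmer group usually vanishes, by the method of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. This last step requires a classification of maximal unlinked sets, a large sieve over cyclotomic fields, and a probabilistic choice of Dirichlet characters. It also yields a vanishing theorem for other Selmer structures \cite[Theorem 4.2]{KL}, which we neither use nor reprove.

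Several of our ingredients have appeared elsewhere. Lemma \ref{lPresentation} is a variant of the presentation theorem of Fr\"ohlich and Koch \cite[Chapter 11]{Koch}, and we prove it by the twisting argument of Scholz and Reichardt \cite[Chapter 2]{Serre}. Morishita \cite{Morishita} used such presentations to describe class groups of cyclic fields, and Liu \cite{Liu} used them to bound $\rk_Ie\CL(K)$ from below. Treating power residue symbols as the entries of a random matrix goes back to Gerth \cite{Gerth}; see also Smith \cite{Smith}. Koymans--Pagano--Sofos \cite{KPS} and Koymans--Smith \cite{KS} leave part of such a matrix uncontrolled, namely the entries involving the largest primes, in order to estimate Selmer moments up to a constant. Finally, the independence of Dirichlet and Kummer characters for odd $p$ is also used in \cite[Section 6.2]{KL}.

\subsection{Methods}
The Galois group over $\Q$ of the $p$-class field tower of $K$ has one generator for each ramified prime, and all of its relations are local. In Section \ref{sLocal} we observe that the relations at $q$ constrain a cocycle only through its value on a \emph{single} group element. For some primes, which we call free, the constraint is empty. If the elements belonging to the other primes are linearly independent in the Frattini quotient, then they are part of a free basis, and the cocycles can be counted directly. Section \ref{sAlgebra} deduces the rank formula from this count.

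It remains to prove the linear independence. The coordinates of our vectors are power residue symbols between ramified primes. A large sieve is normally needed for the symbols between primes of comparable size, but we never have to estimate these. A positive proportion of the primes are free, so we have far more coordinates than vectors and can afford to discard the coordinates of primes of comparable size. The remaining symbols are handled in Section \ref{sAnalytic} by summing over one prime at a time, and Section \ref{sMain} concludes with two union bounds.

Apart from class field theory and basic facts on pro-$p$ groups and their cohomology, we use only the classical estimates \eqref{eMean} and \eqref{ePNT}.

\subsection{Notation}
\begin{itemize}
\item The prime $p$ is odd, and $A$ is written additively from now on. The letters $q$ and $u$ denote primes. Homomorphisms and cocycles are continuous.
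\item We write $\chi:A\to\calO^\ast$ for the character $a\mapsto ea$. Its image is a nontrivial group of $p$-power roots of unity in the field $e\Q_p[A]$. Fix $\sigma\in A$ such that $\zeta:=\chi(\sigma)$ generates this image. Then $\calO=\Z_p[\zeta]$, $\mm=(\zeta-1)$ and $\calO/\mm=\FF_p$.
\item Fix a set $\calG\subseteq A$ consisting of one generator of each nontrivial cyclic subgroup, and put $g:=|\calG|$.
\item Let $a\neq0$. If $\chi(a)=1$, then $\sum_{i=1}^{\ord(a)}\chi(a)^i=\ord(a)$. Otherwise this sum vanishes and $\chi(a)-1$ divides $p$. So the ideal indexed by $a$ in \eqref{eIe} is $(\chi(a)-1,\ord(a))$, which depends only on $\langle a\rangle$. As the ideals of $\calO$ are totally ordered, we may fix $\gamma\in\calG$ with $I_e=(\chi(\gamma)-1,\ord(\gamma))$.
\item For every $q$ we fix a decomposition group $G_{\Q_q}\subseteq G_\Q$, and in it a lift $\Frob_q$ of Frobenius that fixes all roots of unity of $q$-power order.
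\end{itemize}

\section{Local conditions}\label{sLocal}
In this section we attach a vector over $\FF_p$ to each ramified prime, and we show that this vector governs the condition that the prime imposes on cocycles.

\subsection{Parametrization of abelian extensions}
The cyclotomic character identifies $G_\Q^{\mathrm{ab}}$ with $\prod_q\Z_q^\ast$. The inertia group at $q$ is the factor $\Z_q^\ast$, and $\Frob_q$ has component $1$ at $q$ and component $q$ elsewhere. So a homomorphism $\varphi:G_\Q\to A$ is a family of homomorphisms $\varphi_q:\Z_q^\ast\to A$ for which $S:=\{q:\varphi_q\neq0\}$ is finite. The $A$-extensions correspond to the surjective $\varphi$. Put $\ff(\varphi):=\prod_{q\in S}q$.

Since $p$ is odd, $\varphi_q$ has cyclic image. For $q\in S$ we can therefore write, in a unique way,
\[
\varphi_q(x)=\ell_q(x)\,a_q,\qquad a_q\in\calG,\quad n_q:=\ord(a_q),\quad \ell_q:\Z_q^\ast\twoheadrightarrow\Z/n_q\Z .
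\]
Then $I_q=\langle a_q\rangle$ and $D_q=\langle a_q,b_q\rangle$, where
\begin{equation}\label{eFrob}
b_q:=\varphi(\Frob_q)=\sum_{u\in S-\{q\}}\ell_u(q)\,a_u .
\end{equation}
In particular
\begin{equation}\label{eJ}
J_q=(\chi(a_q)-1,\ \chi(b_q)-1,\ n_q),\qquad \mathcal{R}(K,I)=\{q\in S:J_q\subseteq I\}.
\end{equation}
Let $(\bx_q)_{q\in S}$ be the standard basis of $\FF_p^S$, and put
\[
\by_q:=\sum_{u\in S-\{q\}}\ell_u(q)\,\bx_u .
\]

\begin{mydef}
A prime $q\in S$ is of \emph{Frobenius type} if $\chi(a_q)\neq1$ and $\chi(b_q)=\chi(a_q)^{k}$ for some $k\geq0$. In this case we take the least such $k$ and put $\bz_q:=\by_q-k\bx_q$. Otherwise $q$ is of \emph{inertia type}, and we put $\bz_q:=\bx_q$.

A prime $q \in S$ of either type is \emph{free} if $(a_q,b_q)=(\gamma,0)$. Free primes satisfy $J_q=I_e$.
\end{mydef}

\begin{mydef}
We call $\varphi$ \emph{generic} if
\begin{itemize}
\item[$(G1)$] every pair in $\calG\times A$ equals $(a_q,b_q)$ for some $q\in S$, and
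\item[$(G2)$] the vectors $\bz_q$, with $q\in S$ not free, are linearly independent.
\end{itemize}
\end{mydef}

Condition $(G1)$ forces $\varphi$ to be surjective. We will show that the rank formula holds for every generic $\varphi$, and that almost all $\varphi$ are generic.

\subsection{One condition for each ramified prime}
Let $\varphi$ be surjective with corresponding field $K$. Let $K^{\mathrm{nr}}$ be the maximal unramified pro-$p$ extension of $K$, and put $\Gamma:=\Gal(K^{\mathrm{nr}}/\Q)$. For $q\in S$, the inertia group of $\Gamma$ at $q$ maps isomorphically onto $\langle a_q\rangle$. Let $x_q$ be its generator above $a_q$, and let $y_q\in\Gamma$ be the image of $\Frob_q$. The map $G_{\Q_q}\to\Gamma$ factors through the Galois group of the compositum of $K\Q_q$ with the unramified $\Z_p$-extension of $\Q_q$. This group is
\begin{equation}\label{eLocalGroup}
\Z/n_q\Z\times\Z_p,\qquad\text{with }(1,0)\mapsto x_q\text{ and }(0,1)\mapsto y_q .
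\end{equation}

An abelian $p$-extension of $\Q$ containing $K$ is unramified over $K$ exactly when it is fixed by every $\ker\varphi_q$. Hence the maps $\ell_q$ identify $\Gamma^{\mathrm{ab}}$ with $\prod_{q\in S}\Z/n_q\Z$. The Frattini quotient of $\Gamma$ is thus $\FF_p^S$, and $x_q,y_q$ map to $\bx_q,\by_q$.

Let $F$ be the free pro-$p$ group on generators $\tilde x_q$ with $q\in S$. Sending $\tilde x_q$ to $x_q$ gives a surjection $F\to\Gamma$ that is an isomorphism on Frattini quotients. Choose a preimage $\tilde y_q$ of each $y_q$.

\begin{lemma}\label{lPresentation}
The kernel $R$ of $F\to\Gamma$ is generated, as a closed normal subgroup, by the elements $\tilde x_q^{n_q}$ and $[\tilde x_q,\tilde y_q]$ with $q\in S$.
\end{lemma}

\begin{proof}
By \eqref{eLocalGroup}, these elements generate a closed normal subgroup $R_0\subseteq R$. Suppose that $R_0\neq R$. Then the pro-$p$ group $F/R_0$ has a quotient $\Gamma'$ that is a central extension of $\Gamma$ by $\Z/p\Z$.

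The map $G_\Q\to\Gamma$ lifts to $\Gamma'$ locally everywhere. At $q\in S$ we send the generators in \eqref{eLocalGroup} to the images of $\tilde x_q$ and $\tilde y_q$, and at the other places we take an unramified lift. So the obstruction in $H^2(G_\Q,\Z/p\Z)$ to a global lift is locally trivial. Its restriction to $\Q(\mu_p)$ vanishes by the Hasse principle for Brauer groups. As $[\Q(\mu_p):\Q]$ is prime to $p$, the obstruction itself vanishes. Let $f:G_\Q\to\Gamma'$ be a lift.

On $G_{\Q_q}$, the map $f$ differs from our local lift by a character $\epsilon_q:G_{\Q_q}\to\Z/p\Z$. Almost all $\epsilon_q$ are unramified, because the central $\Z/p\Z$ injects into a finite quotient of $\Gamma'$. Since $G_\Q^{\mathrm{ab}}=\prod_q\Z_q^\ast$, a single character $G_\Q\to\Z/p\Z$ agrees with every $\epsilon_q$ on inertia. After twisting $f$ by it, we may assume that $f$ agrees with our local lifts on all inertia groups. Then $f$ cuts out an unramified pro-$p$ extension of $K$. But $f$ is surjective, as $\Gamma'$ and $\Gamma$ have the same Frattini quotient. So this extension is strictly larger than $K^{\mathrm{nr}}$, a contradiction.
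\end{proof}

The group $F$ acts on any finite $\calO$-module $M$ through $A$. A cocycle $c\in Z^1(F,M)$ is the same thing as a lift of $F\to A$ to a homomorphism $F\to M\rtimes A$.

\begin{prop}\label{pLocal}
There are elements $\tilde z_q\in F$, with image $\bz_q$ in $\FF_p^S$, such that
\[
Z^1(\Gamma,M)=\{c\in Z^1(F,M):J_q\cdot c(\tilde z_q)=0\textup{ for all }q\in S\}.
\]
\end{prop}

\begin{proof}
Fix $q\in S$ and drop it from the notation. If $q$ is of Frobenius type, put $(\tilde z,\tilde w):=(\tilde y\tilde x^{-k},\tilde x)$. If $q$ is of inertia type, then $\chi(a)=\chi(b)^{pk}$ for some $k$, because $\chi(A)$ is a cyclic $p$-group. We take $k=0$ if $\chi(a)=1$, and put $(\tilde z,\tilde w):=(\tilde x\tilde y^{-pk},\tilde y)$. In both cases $\tilde z$ maps to $\bz$, the elements $\tilde z,\tilde w$ generate the same group as $\tilde x,\tilde y$, and
\[
\chi(\tilde z)=1,\qquad(\chi(\tilde w)-1)=(\chi(a)-1,\chi(b)-1).
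\]
The homomorphism $F\to M\rtimes A$ given by $c$ therefore kills $[\tilde x,\tilde y]$ if and only if $c(\tilde z\tilde w)=c(\tilde w\tilde z)$, that is,
\[
(\chi(\tilde w)-1)\,c(\tilde z)=0 .
\]
It kills $\tilde x^n$ if and only if $(1+\chi(a)+\dots+\chi(a)^{n-1})\,c(\tilde x)=0$. For $\chi(a)=1$ this says $n\,c(\tilde z)=0$. For $\chi(a)\neq1$ it holds automatically, and $n\in(\chi(a)-1)$. So the two conditions together say $J\cdot c(\tilde z)=0$. Now apply Lemma \ref{lPresentation}.
\end{proof}

\section{Algebraic formula for class groups}\label{sAlgebra}
To pass from cocycles to the class group, we need two facts on the cohomology of $A$.

\begin{lemma}\label{lCohomology}
Let $M=\calO/\mm^j$ with $j\geq1$.
\begin{itemize}
\item[(i)] We have $|Z^1(A,M)|=p^{j+d-1}$.
\item[(ii)] Let $E$ be an extension of $A$ by the $A$-module $M$. Suppose that every $(a,b)\in\calG\times A$ lifts to a commuting pair $(x,y)$ in $E$ with $x^{\ord(a)}=1$. Then $E$ splits.
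\end{itemize}
\end{lemma}

\begin{proof}
(i) For $m\in M$, the cocycle $c_m(a):=\frac{\chi(a)-1}{\zeta-1}\,m$ has $c_m(\sigma)=m$. So evaluation at $\sigma$ maps $Z^1(A,M)$ onto $M$. If $c(\sigma)=0$, then $c(a)=c(a+\sigma)=\zeta c(a)$, so $c$ takes values in the trivial module $M[\mm]\cong\FF_p$. The kernel of evaluation is thus $\Hom(A/\langle\sigma\rangle,\FF_p)$. This has order $p^{d-1}$, as $\sigma\notin pA$.

(ii) Fix a lift $s\in E$ of $\sigma$, and let $B$ be its centralizer. Write $\bar x$ for the image of $x\in E$ in $A$. The automorphisms $x\mapsto c_m(\bar x)x$ of $E$ induce the identity on $A$ and permute the lifts of $\sigma$ transitively. So the hypothesis for $(a,\sigma)$ shows that every $a\in\calG$ has a lift of order $\ord(a)$ inside $B$. Since $A$ is a direct sum of groups $\langle a\rangle$ with $a\in\calG$, it now suffices to prove that $B$ is abelian.

Let $E_0\subseteq E$ be the preimage of $\ker\chi$. Then $M$ is central in $E_0$, so the commutator of two elements of $E_0$ depends only on their images in $A$. By the hypothesis, $E_0$ is abelian. As $A=\langle\sigma\rangle+\ker\chi$, the group $B$ is generated by $B\cap E_0$ and its central element $s$. Hence $B$ is abelian.
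\end{proof}

\begin{remark}
Part (ii) shows that the group $N_{\textup{typical}}(A,\calO/\mm^j)$ of \cite[Definition 3.3]{KL} is always trivial. Hence our constant agrees with the one in \cite[Theorem 7.3]{KL}.
\end{remark}

\begin{theorem}\label{tAlgebraic}
The formula of Theorem \ref{tMain} holds whenever $\varphi$ is generic.
\end{theorem}

\begin{proof}
Let $M=\calO/\mm^j$ with $j\geq1$ and $I_e\subseteq\mm^j$. A free prime has $J_qM=0$, so it imposes no condition in Proposition \ref{pLocal}. By $(G2)$ and Burnside's basis theorem, the $\tilde z_q$ with $q$ not free extend to a free basis of $F$. The number of added elements is the number of free primes. A cocycle on $F$ may be prescribed arbitrarily on a free basis, so
\[
|Z^1(\Gamma,M)|=\prod_{q\in S}|M[J_q]| .
\]

The abelianization of $\Gal(K^{\mathrm{nr}}/K)$ is $\CL(K)[p^\infty]$, so the inflation-restriction sequence reads
\[
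0\to H^1(A,M)\to H^1(\Gamma,M)\to\Hom_\calO(e\CL(K),M)\to H^2(A,M)\to H^2(\Gamma,M).
\]
The last map is injective. Indeed, if it kills the class of an extension $E$, then $\Gamma\to A$ lifts to $E$. By $(G1)$, the images of the pairs $(x_q,y_q)$ then verify the hypothesis of Lemma \ref{lCohomology}(ii). Since $A$ and $\Gamma$ have the same number of coboundaries, Lemma \ref{lCohomology}(i) gives
\[
h_j:=\log_p|\Hom_\calO(e\CL(K),M)|=\log_p\frac{|Z^1(\Gamma,M)|}{|Z^1(A,M)|}=\sum_{q\in S}\min(v_q,j)-(j+d-1),
\]
where $J_q=\mm^{v_q}$. With $h_0:=0$ we have $\rk_{\mm^j}e\CL(K)=h_j-h_{j-1}$. This equals $\#\{q\in S:v_q\geq j\}$ minus $d$ if $j=1$, and minus $1$ if $j>1$. The theorem follows from \eqref{eJ}.
\end{proof}

\section{Oscillation results}\label{sAnalytic}
From now on, $\varphi$ is drawn uniformly at random from the set $\Omega$ of all homomorphisms $G_\Q\to A$ with $\ff(\varphi)\leq X$. An event holds \emph{with high probability} if its probability tends to $1$ as $X\to\infty$. Put
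\[
L:=\log\log X,\qquad S(\alpha,\beta]:=\{q\in S:(\log X)^\alpha<\log q\leq(\log X)^\beta\}.
\]
We have $S=S(0,1]$, because $2\notin S$. The parameters $\alpha$ and $\beta$ are always fixed, and implied constants may depend on them and on $A$.

\subsection{The number of ramified primes}
Let $f\geq0$ be multiplicative, supported on squarefree integers, and at most $B$ on primes. Then
\begin{equation}\label{eMean}
\sum_{n\leq X}f(n)\ll_B\frac{X}{\log X}\exp\Big(\sum_{q\leq X}\frac{f(q)}{q}\Big)
\end{equation}
by \cite[Theorem 01]{HT}. If $f$ is fixed and $\sum_{q\leq x}f(q)\log q\sim\tau x$ with $\tau>0$, then the two sides have the same order of magnitude, by Wirsing's theorem \cite{Wirsing}.

\begin{lemma}\label{lCount}
We have $|\Omega|\asymp X(\log X)^{g-1}$. For $0\leq\alpha<\beta\leq1$ and $a\in\calG$, with high probability the number $\nu$ of primes $q\in S(\alpha,\beta]$ with $a_q=a$ is $(\beta-\alpha+o(1))L$.
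\end{lemma}

\begin{proof}
For $q\neq p$, the number of $\varphi_q$ with image $\langle a\rangle$ is $|(\Z/\ord(a)\Z)^\ast|$ if $q\equiv1\bmod\ord(a)$, and is $0$ otherwise. This has mean value $1$ over the primes, so Wirsing's theorem with $\tau=g$ gives the first claim. For fixed $t>0$, the sum of $t^\nu$ over $\Omega$ is again of the form \eqref{eMean}. By Mertens' theorem in arithmetic progressions, we get
\[
\mathbb{E}[t^\nu]\ll_t\exp\big((t-1)(\beta-\alpha)L\big).
\]
The second claim follows from Markov's inequality, with $t$ slightly above and slightly below $1$.
\end{proof}

\subsection{Symbols between small and large primes}
We use the prime number theorem for Hecke characters in the following form \cite[Theorems 5.13 and 5.35]{IK}. Let $\psi$ be a primitive ray class character of a fixed number field, with conductor of norm at most $Q$. Suppose that $\psi$ is not real, so that there is no exceptional zero. Then for $x\geq2$
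\begin{equation}\label{ePNT}
\sum_{N\qq\leq x}\psi(\qq)\log N\qq\ll x(\log xQ)^4\exp\Big(\frac{-c_0\log x}{\sqrt{\log x}+\log Q}\Big),
\end{equation}
where $c_0>0$ and the implied constant depend only on the field.

\begin{lemma}\label{lOnePrime}
Let $0<\alpha<\beta<1$, and put $\delta:=\frac12\min(\beta/2,\beta-\alpha)$. Let $n>1$ divide $|A|$, and let $T$ be a set of at most $2gL$ primes $u$, all with $\log u\leq(\log X)^\alpha$. Let $\lambda$ be a Dirichlet character modulo $\prod_{u\in T-\{p\}}u$ with $\lambda^p=1$. Let $\kappa$ be an $n$-th power free positive integer with all prime factors in $T$. If $(\lambda,\kappa)\neq(1,1)$, then for $\exp((\log X)^\beta)\leq x_1\leq x_2\leq X$
\[
\sum_{x_1<N\qq\leq x_2}\lambda(N\qq)\Big(\frac{\kappa}{\qq}\Big)_n\ll x_2\exp(-(\log X)^\delta),
\]
where $\qq$ runs over the ideals of $\Z[\mu_n]$ of prime norm.
\end{lemma}

\begin{proof}
By Artin reciprocity, $\psi(\qq):=\lambda(N\qq)(\kappa/\qq)_n$ is a ray class character of $\Q(\mu_n)$ of order dividing $n$. It is unramified outside $T\cup\{p\}$ and tame outside $p$, so we may take $\log Q\ll L(\log X)^\alpha$.

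Suppose that $\psi$ is trivial. As $\kappa$ is rational, $(\kappa/\bar\qq)_n$ is the complex conjugate of $(\kappa/\qq)_n$, so $1=\psi(\qq)\psi(\bar\qq)=\lambda(N\qq)^2$. Since $p$ is odd, $\lambda$ is trivial on all large primes that are $1$ modulo $n$. Its modulus is coprime to $n$, so $\lambda=1$ by Dirichlet's theorem. Hence $(\kappa/\cdot)_n$ is trivial, and the real $n$-th root of $\kappa$ lies in the abelian field $\Q(\mu_n)$. All its conjugates are then real. As $n$ is odd, it is rational, so $\kappa=1$. This contradicts our assumption.

Thus $\psi$ is nontrivial of odd order, and so it is not real. For $x_1\leq x\leq x_2$, the right side of \eqref{ePNT} is $\ll x\exp(-(\log X)^\delta)$. We conclude by partial summation, noting that the prime ideals of degree greater than one contribute $O(\sqrt{x_2})$.
\end{proof}

For $0<\beta<1$, list the primes of $S(\beta,1]$ as $q_1<\dots<q_r$. Let $\calD_\beta$ be the following data:
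\begin{itemize}
\item the set $S(0,\beta]$ and the maps $\varphi_q$ for $q\in S(0,\beta]$;
\item the sequence $(a_{q_1},\dots,a_{q_r})$, but not the primes $q_i$ themselves.
\end{itemize}
Let $V$ be a function of $\varphi$ with values in a finite set determined by $\calD_\beta$. We call $V$ \emph{equidistributed given $\calD_\beta$} if replacing $V$ by a uniformly random element of that set changes the law of $(\calD_\beta,V)$ by $o(1)$ in total variation. The probability of any event determined by $(\calD_\beta,V)$ may then be computed, up to $o(1)$, as if $V$ were uniform.

\begin{prop}\label{pSymbols}
Let $0<\alpha<\beta<1$. The array $V$ formed by all the symbols
\[
\ell_{q_i}(u)\in\Z/n_{q_i}\Z\quad(u\in S(0,\alpha]),\qquad\qquad\ell_u(q_i)\bmod p\in\FF_p\quad(u\in S(0,\alpha]-\{p\})
\]
with $1\leq i\leq r$ is equidistributed given $\calD_\beta$.
\end{prop}

\begin{proof}
Partition $\Omega$ into the fibers $P$ of $\calD_\beta$. By Lemma \ref{lCount} we may discard the fibers on which $|S|>2gL$. On each remaining fiber, $V$ takes values in an abelian group $G_P$ of order $\exp(O(L^2))$. By Fourier inversion it suffices to prove that
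\begin{equation}\label{eFourier}
\sum_P\sum_{\xi\neq1}\Big|\sum_{\varphi\in P}\xi(V(\varphi))\Big|=o(|\Omega|),
\end{equation}
where $\xi$ runs over the nontrivial characters of $G_P$.

For $q\neq p$ and $n>1$ a power of $p$, the surjections $\ell:\Z_q^\ast\to\Z/n\Z$ correspond bijectively to the ideals $\qq$ of $\Z[\mu_n]$ of norm $q$, through $\exp(2\pi\sqrt{-1}\,\ell(x)/n)=(x/\qq)_n$. So an element of $P$ is specified by a sequence of such ideals $\qq_1,\dots,\qq_r$, with $N\qq_i=q_i$. In these terms
\[
\xi(V(\varphi))=\prod_{i=1}^r\lambda_i(N\qq_i)\Big(\frac{\kappa_i}{\qq_i}\Big)_{n_{q_i}},
\]
where $\lambda_i$ and $\kappa_i$ are as in Lemma \ref{lOnePrime} with $T=S(0,\alpha]$, and depend only on $P$ and $\xi$. As $\xi\neq1$, we can choose $i$ with $(\lambda_i,\kappa_i)\neq(1,1)$.

Let $\varphi'$ be obtained from $\varphi$ by setting the component at $q_i$ to zero, and let $P_i\subseteq\Omega$ be the set of all $\varphi'$ arising from $\varphi\in P$. Once $\varphi'$ is fixed, $\qq_i$ is restricted only by the ordering of the primes and by
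\[
\exp((\log X)^\beta)<N\qq_i\leq X/\ff(\varphi').
\]
So $\qq_i$ runs over all ideals of prime norm in an interval, and Lemma \ref{lOnePrime} gives
\[
\sum_{\varphi\in P}\xi(V(\varphi))\ll X\exp(-(\log X)^\delta)\sum_{\varphi'\in P_i}\frac1{\ff(\varphi')}.
\]
A given $\varphi'$ lies in $P_i$ for only $O(L)$ pairs $(P,i)$, because $\varphi'$, $i$ and $a_{q_i}$ determine $P$. Moreover
\[
\sum_{\varphi'\in\Omega}\frac1{\ff(\varphi')}\leq\prod_{q\leq X}\Big(1+\frac{|A|}q\Big)=\exp(O(L)).
\]
So the left side of \eqref{eFourier} is at most $X\exp(O(L^2)-(\log X)^\delta)=o(X)$. This suffices, as $|\Omega|\gg X$.
\end{proof}

\begin{corollary}\label{cFrob}
Let $0<\alpha<\beta<1$. Then $(b_u)_{u\in S(0,\alpha]}\in A^{S(0,\alpha]}$ is equidistributed given $\calD_\beta$. With high probability, each pair in $\calG\times A$ equals $(a_u,b_u)$ for $(\alpha/|A|+o(1))L$ primes $u\in S(0,\alpha]$.
\end{corollary}

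\begin{proof}
By \eqref{eFrob}, $b_u$ is the sum of $\sum_i\ell_{q_i}(u)a_{q_i}$ and a term determined by $\calD_\beta$. By Lemma \ref{lCount}, the $a_{q_i}$ generate $A$ with high probability. So the first claim follows from Proposition \ref{pSymbols}. The second follows from the first, Lemma \ref{lCount} and the weak law of large numbers.
\end{proof}

\section{Proof of main theorem}\label{sMain}
Corollary \ref{cFrob} takes care of $(G1)$. We now prove $(G2)$ and deduce the results of the introduction.

\subsection{Main analytic theorem}
Put
\[
\eta:=\frac1{20g|A|\log p},\qquad\varepsilon:=\frac{\eta}{10g|A|}.
\]
We test the vectors of the primes in $S(0,\eta]$ on the coordinates of much larger primes, and all other vectors on the coordinates of much smaller primes.

\begin{lemma}\label{lSmall}
With high probability, the vectors $\by_q$ with $q\in S(0,\eta]$ are linearly independent after projection to the coordinates indexed by the free primes.
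\end{lemma}

\begin{proof}
Put $m:=\lfloor L/4\rfloor$, and let $u_1,\dots,u_m$ be the first $m$ primes $u\in S(1/3,1]$ with $a_u=\gamma$. By Lemma \ref{lCount}, with high probability these primes exist and lie in $S(1/3,2/3]$, and $|S(0,\eta]|\leq2g\eta L$. Their positions within $S(1/3,1]$ are determined by $\calD_{1/3}$. So Proposition \ref{pSymbols} with $(\alpha,\beta)=(\eta,1/3)$ lets us treat the vectors
\[
\mathbf{w}_i:=(\ell_{u_i}(q)\bmod p)_{q\in S(0,\eta]}\qquad(1\leq i\leq m)
\]
as independent and uniform. The $u_i$ and the $\mathbf{w}_i$ are determined by $\calD_{3/4}$. So Corollary \ref{cFrob} with $(\alpha,\beta)=(2/3,3/4)$ lets us treat $b_{u_1},\dots,b_{u_m}$ as uniform, and as independent of each other and of the $\mathbf{w}_i$.

Let $\mathbf{c}\in\FF_p^{S(0,\eta]}$ be nonzero. The $u_i$-coordinate of $\sum_qc_q\by_q$ is $\mathbf{c}\cdot\mathbf{w}_i$. The probability that this is nonzero and $u_i$ is free equals $(1-1/p)/|A|\geq1/(2|A|)$, independently for each $i$. Summing over $\mathbf{c}$, we find that the lemma fails with probability at most
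\[
p^{2g\eta L}\exp\Big(-\frac m{2|A|}\Big)+o(1)\ll\exp\Big(\frac L{10|A|}-\frac L{8|A|}\Big)+o(1)=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lLarge}
Fix $\beta\in[\eta,1)$, and put $T:=S(0,\beta-\varepsilon]-\{p\}$. Let $W\subseteq\FF_p^T$ be spanned by the projections of the vectors
\[
\bz_u\quad(u\in T\textup{ not free})\qquad\textup{and}\qquad\by_u\quad(u\in S(0,\beta]-T).
\]
With high probability, the vectors $\by_q$ with $q\in S(\beta,\beta+\varepsilon]$ have linearly independent images in $\FF_p^T/W$.
\end{lemma}

\begin{proof}
Counting the spanning vectors gives
\[
\operatorname{codim}W\geq\#\{u\in T:u\text{ free}\}-|S(\beta-\varepsilon,\beta]|-1 .
\]
Note that $(\beta-\varepsilon)/|A|\geq\eta/(2|A|)=5g\varepsilon$. So by Corollary \ref{cFrob} and Lemma \ref{lCount}, with high probability
\[
\operatorname{codim}W\geq3g\varepsilon L\qquad\text{and}\qquad|S(\beta,\beta+\varepsilon]|\leq2g\varepsilon L .
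\]
It is therefore enough to treat $\by_{q_1},\dots,\by_{q_m}$, where $q_1<\dots<q_r$ are the primes of $S(\beta,1]$ and $m:=\min(r,\lfloor2g\varepsilon L\rfloor)$.

For $u\in S(0,\beta]$, the projection of $\by_u$ to $\FF_p^T$ is determined by $\calD_\beta$. For $u \in T$, the projection of $\bz_u$ is determined by $\calD_\beta$ and $b_u$. Hence, by \eqref{eFrob}, the space $W$ is determined by $\calD_\beta$ and the symbols $\ell_{q_i}(u)$ with $u\in T$ and $1 \leq i \leq r$. The projection of $\by_{q_i}$, on the other hand, consists of the opposite symbols $\ell_u(q_i)\bmod p$ with $u\in T$. By Proposition \ref{pSymbols} with $\alpha=\beta-\varepsilon$, we may treat these projections as uniform, and as independent of each other and of $W$. A given nontrivial linear combination of them then lies in $W$ with probability $p^{-\operatorname{codim}W}$. So the lemma fails with probability at most $p^{2g\varepsilon L-3g\varepsilon L}+o(1)=o(1)$.
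\end{proof}

\begin{theorem}\label{tAnalytic}
With high probability, $\varphi$ is generic.
\end{theorem}

\begin{proof}
Condition $(G1)$ holds with high probability by Corollary \ref{cFrob}. For $(G2)$, we may assume the conclusion of Lemma \ref{lSmall}, and that of Lemma \ref{lLarge} for the finitely many $\beta<1$ in $\{\eta,\eta+\varepsilon,\eta+2\varepsilon,\dots\}$. Suppose that there is a nontrivial relation
\[
\sum_{q\in S\text{ not free}}c_q\bz_q=0 .
\]
The $\bz_q$ of inertia type are distinct basis vectors, so $c_q\neq0$ for some $q$ of Frobenius type. Let $q^\ast$ be the largest such prime.

If $q^\ast\in S(0,\eta]$, we project to the coordinates indexed by the free primes. This kills $\bx_q$ for every $q$ that is not free. What remains is a nontrivial relation between the projections of the $\by_q$ with $q\in S(0,\eta]$, contradicting Lemma \ref{lSmall}.

Otherwise $q^\ast\in S(\beta,\beta+\varepsilon]$ for one of our values of $\beta$, and we project to $\FF_p^T/W$. This kills the terms with $q\in T$. It also kills $\bx_q$ for all $q\notin T$, and $\by_q$ for all $q\in S(0,\beta]-T$. What remains is a nontrivial relation between the images of the $\by_q$ with $q\in S(\beta,\beta+\varepsilon]$, contradicting Lemma \ref{lLarge}.
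\end{proof}

\subsection{Proof of Theorem \ref{tMain}}
\begin{proof}[Proof of Theorem \ref{tMain}]
Generic homomorphisms are surjective. So Theorem \ref{tAnalytic} shows that they make up a proportion $1-o(1)$ of the $A$-extensions with $\ff(\varphi)\leq X$. Each of them satisfies the formula, by Theorem \ref{tAlgebraic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cStructure}]
Both sides are annihilated by $I_e$, since $J_q\supseteq(\chi(a_q)-1,n_q)\supseteq I_e$. For generic $\varphi$, Theorem \ref{tAlgebraic} and \eqref{eJ} show that they have the same $I$-rank whenever $I_e\subseteq I\subseteq\mm$. Hence they are isomorphic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FK} \'E. Fouvry and J. Kl\"uners. On the $4$-rank of class groups of quadratic number fields. \emph{Invent. Math.} 167 (2007), 455--513.

\bibitem{FKP} \'E. Fouvry, P. Koymans and C. Pagano. On the $4$-rank of class groups of Dirichlet biquadratic fields. \emph{J. Inst. Math. Jussieu} 21 (2022).

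\bibitem{Gerth} F. Gerth III. The $4$-class ranks of quadratic fields. \emph{Invent. Math.} 77 (1984), 489--515.

\bibitem{HT} R. R. Hall and G. Tenenbaum. \emph{Divisors}. Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{HB} D. R. Heath-Brown. The size of Selmer groups for the congruent number problem, II. \emph{Invent. Math.} 118 (1994), 331--370.

\bibitem{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. AMS Colloquium Publications 53, 2004.

\bibitem{Koch} H. Koch. \emph{Galois Theory of $p$-Extensions}. Springer, 2002.

\bibitem{KL} P. Koymans and Y. Liu. Statistics of bad parts of class groups. arXiv:2512.22849.

\bibitem{KPS} P. Koymans, C. Pagano and E. Sofos. Elliptic fibrations and $3\cdot2^k$. Preprint, 2024.

\bibitem{KS} P. Koymans and A. Smith. Tamagawa ratios and unbounded Selmer moments. arXiv:2606.31649.

\bibitem{Liu} Y. Liu. On the distribution of class groups of abelian extensions. arXiv:2411.19318.

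\bibitem{MP} A. Morgan and R. Paterson. On $2$-Selmer groups of twists after quadratic extension. \emph{J. London Math. Soc.} 105 (2022).

\bibitem{Morishita} M. Morishita. \emph{Knots and Primes: An Introduction to Arithmetic Topology}. Springer, 2012.

\bibitem{Serre} J.-P. Serre. \emph{Topics in Galois Theory}. Jones and Bartlett, 1992.

\bibitem{Smith} A. Smith. $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture. arXiv:1702.02325.

\bibitem{Wirsing} E. Wirsing. Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. \emph{Math. Ann.} 143 (1961), 75--102.
\end{thebibliography}

\end{document}
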